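# Essential self-adjointness of the Klein–Gordon operator and the Dereziński–Siemssen conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Klein–Gordon operator on a Lorentzian manifold $\mathbb R\times\Sigma$ is essentially self-adjoint under a sharp one-sided bound on the blueshift of light rays. The slice $\Sigma$ may be any complete manifold, and the metric need not approach a model at infinity. For asymptotically stationary and stable spacetimes we prove that the boundary value of the resolvent is the in-out Feynman propagator. This establishes a conjecture of Dereziński and Siemssen, with no compactness, spatial decay or bounded geometry assumption. We also identify the singularities of the boundary value.

## 1. Introduction

### 1.1 The problem and previous results

Dereziński, Latosiński and Siemssen [DLS] built their geodesic Weyl calculus in order to study, among other things, the proper time dynamics $e^{is\Box}$ and the Feynman propagator $(\Box-i0)^{-1}$. These objects presuppose self-adjointness and a limiting absorption principle. Dereziński and Siemssen ([DS19], [DS22, §1.5]) conjectured the following for a large class of asymptotically stationary and stable Klein–Gordon operators $K$:

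1. $K$ is essentially self-adjoint on $C_c^\infty(M)\subset L^2(M)$.
2. As a form on $\langle t\rangle^{-s}L^2(M)$, $s>\frac12$, the resolvent $(\overline K-i\varepsilon)^{-1}$ converges to the in-out Feynman propagator.

The best previous results concern special geometries.

- **Static spacetimes.** Both statements are proved in [DS18].
- **Non-trapping asymptotically Minkowski spacetimes.** Self-adjointness and limiting absorption are due to Vasy [V], Nakamura–Taira [NT21] and Taira [T]. Jia–Molodyk–Sussman [JMS] and Molodyk–Vasy [MV] treat radiative metrics.
- **Compact slices.** Statement 1 holds for non-trapping perturbations of one ultrastatic metric that are $O(\langle t\rangle^{-1-\delta})$ with all derivatives [NT23]. Amar [A] constructs Feynman parametrices for exponentially decaying perturbations of stationary metrics.
- **Compactly supported perturbations of static spacetimes.** Statement 1 is proved in [WZ].

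Self-adjointness is also known on exact de Sitter and anti-de Sitter space [DG]; see [Z] for the difficulties in the asymptotically de Sitter case. Kamiński [K] showed that global hyperbolicity together with geodesic completeness does not suffice. For general asymptotically stationary spacetimes the arguments in [DS22, DG] are heuristic.

### 1.2 Results

Let $M=\mathbb R\times\Sigma$ carry a smooth metric
$$g=-\alpha^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),$$
with volume density $dt\,\mu_t$. Let $A$ be a smooth real one-form and $Y$ a smooth real function, and put $\nabla=d-iA$. Define $K$ on $C_c^\infty(M)$ by
$$\langle v,Ku\rangle=\int_M\big(g^{-1}(\overline{\nabla v},\nabla u)+Y\bar vu\big)\,dt\,\mu_t .$$
A dot denotes the Lie derivative along $\partial_t$. Tensors are measured with the Riemannian metric $\alpha^2dt^2+\gamma$. Our standing assumptions are:

**(H1)** $(\Sigma,\gamma(0))$ is complete, and $\alpha\ge c_0$, $|\beta|\le(1-c_0)\alpha$ for some $c_0>0$.

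**(H2)** $\dot g,\ \ddot g,\ \dot A,\ \ddot A,\ A_0/\alpha$ and $Y$ are bounded.

For $\xi=\tau\,dt+\xi_idx^i$ put $\mathfrak e(\xi)=g^{ij}\xi_i\xi_j-g^{00}\tau^2$. By (H1), $\mathfrak e(\xi)\asymp|\xi|^2$. Let $\pi=\mu_t^{-1}\partial_t(\mu_tg^{-1})$. The completeness condition is:

**(H3)** There are a smooth real function $\nu$ on $M$, with $\nu$ and $d\nu$ bounded, and a bounded measurable function $b\ge0$, such that
$$\operatorname{sgn}(t)\,(\pi-\nu g^{-1})\le b(|t|)\,\mathfrak e\qquad\text{for large }|t|,\tag{1.1}$$
$$\int_0^\infty\exp\Big(-\int_0^tb\Big)dt=\infty .\tag{1.2}$$

Along a null geodesic, $d\log|\tau|/dt=\pi(\xi,\xi)/\mathfrak e(\xi)$. Thus $b$ bounds the rate of blueshift, and (1.2) prevents light from reaching $t=\pm\infty$ in finite affine time.

**Theorem A.** *Under (H1)–(H3), $K$ is essentially self-adjoint on $C_c^\infty(M)$.*

*Condition (1.2) is sharp. If $b\ge0$ is smooth, $b$ and $b'$ are bounded, and (1.2) fails, then there is a spacetime satisfying (H1), (H2) and (1.1) on which $\Box$ is not essentially self-adjoint.*

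**Example 1.** Condition (H3) holds with $\nu=0$ if $\sup_\Sigma|\dot g|$ is integrable in $t$. It also holds if $|\dot g|\le\varepsilon/|t|$ for large $|t|$, with $\varepsilon=\varepsilon(c_0,\dim M)>0$. The lapse may be unbounded, so this includes time-dependent perturbations of the universal cover of anti-de Sitter space.

**Example 2.** Let $g=-dt^2+\gamma(t)$ satisfy (H1) and (H2), with $d\operatorname{tr}_\gamma\dot\gamma$ bounded. Suppose that $\operatorname{sgn}(t)\dot\gamma\ge-2b(|t|)\gamma$ for large $|t|$, where $b$ is smooth and $b,b'$ are bounded. Then (1.1) holds with $\nu=\frac12\operatorname{tr}_\gamma\dot\gamma+\operatorname{sgn}(t)b(|t|)$ for large $|t|$. Hence $\Box$ is essentially self-adjoint whenever
$$t\,\dot\gamma\ge-2\gamma\qquad\text{for large }|t|,$$
and the constant 2 is optimal. This covers all such universes that expand toward both ends. In particular it covers the asymptotically de Sitter ones, where $\Sigma$ is compact and $\gamma=e^{2|t|}\gamma_\pm(e^{-|t|})$ for large $\pm t$, with metrics $\gamma_\pm(r)$ smooth up to $r=0$.

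For the conjecture, put $c_k(t)=\sup_\Sigma(|\partial_t^kg|+|\partial_t^kA|+|\partial_t^kY|)$ for $k\ge1$, and assume:

**(S1) Asymptotic stationarity.** $\alpha$ is bounded and $c_1\in L^1\cap L^\infty(\mathbb R)$.

**(S2) Asymptotic stability.** There is $m_0>0$ such that for all large $|t|$ and all $v\in C_c^\infty(\Sigma)$, regarded as time-independent functions,
$$\int_\Sigma\big(g^{-1}(\overline{\nabla v},\nabla v)+Y|v|^2\big)\mu_t\ge m_0^2\int_\Sigma|v|^2\mu_t .$$

Condition (S2) holds, for instance, if $A_0=0$ and $Y\ge m_0^2$ for large $|t|$. No stability is required at intermediate times.

The limiting stationary operators at $t=\pm\infty$ have positive and negative frequency projections $P^{\rm out}_\pm$ and $P^{\rm in}_\pm$. They act on the charge space $W$ of Cauchy data (§3.1). Following [DS22, §1.4], the **in-out Feynman propagator** $G^F$ sends $f\in L^1(\mathbb R;L^2(\Sigma))$ to the solution of $Ku=f$ whose Cauchy data $y(t)\in W$ satisfy
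$$\lim_{t\to+\infty}\|P_-^{\rm out}y(t)\|_W=0=\lim_{t\to-\infty}\|P_+^{\rm in}y(t)\|_W.\tag{1.3}$$
Section 3 includes a proof that this solution exists and is unique.

**Theorem B.** *Assume (H1), (H2), (S1) and (S2). Then $K$ is essentially self-adjoint, and for every $s>\frac12$,*
$$\lim_{z\to0,\ \operatorname{Im}z>0}\big\|\langle t\rangle^{-s}\big((\overline K-z)^{-1}-G^F\big)\langle t\rangle^{-s}\big\|_{L^2(M)\to L^2(M)}=0 .$$

**Theorem C.** *If in addition $c_k\in L^1\cap L^\infty$ for all $k\ge1$, then $(\overline K-i0)^{-1}$ differs from the Duistermaat–Hörmander Feynman parametrix by a smooth kernel.*

Theorems B and C require no bounds on spatial derivatives of the coefficients, and they allow spatially trapped light rays. We do use smooth coefficients, two bounded time derivatives, and a global splitting with $\partial_t$ timelike. So we do not cover the roughest coefficients of [DS19], nor every non-trapping metric of [V, NT23, JMS].

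The main new tool is identity (2.7), a conservation law for wave action in the plane of time and temporal frequency. It holds for $L^2$ solutions and uses only convolution in $t$. It gives half a derivative of regularity, the threshold that also appears in [V].

## 2. Proof of Theorem A

Bounded potentials do not affect essential self-adjointness, so in this section $Y$ is a large constant. Fix $u,f\in L^2(M)$ with $Ku=f$ in distributions. We show that $\operatorname{Im}\langle u,f\rangle=0$. This says that $K^*$ is symmetric, which is equivalent to essential self-adjointness.

### 2.1 Forms

Write $\nabla_\Sigma$ for the spatial part of $\nabla$. Let
$$\mathcal K=L^2(\mu_t),\qquad V=\{v\in\mathcal K:\nabla_\Sigma v\in L^2\},\qquad \mathcal P=L^2(\alpha^{-2}\mu_t)\supset\mathcal K,\qquad E=V\oplus\mathcal P .$$
By (H2) these spaces do not depend on $t$, and their norms at times a bounded distance apart are uniformly equivalent. A vector attached to time $t$ is measured in the norm at time $t$. We write $E_n$ when the norm is frozen at time $n$. By completeness, $C_c^\infty(\Sigma)$ is dense in $V$.

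Put $jv=(v,\dot v)$. Define a Hermitian form $\ell_t=\langle\cdot,H(t)\cdot\rangle$ on $E$, with $H(t):E\to E'$, by
$$\ell_t[(v,p)]=\int_\Sigma\big(g^{-1}(\bar\xi,\xi)+Y|v|^2\big)\mu_t,\qquad \xi=(p-iA_0v)\,dt+\nabla_\Sigma v .$$
Square brackets denote the associated quadratic form. The equation $Ku=f$ reads
$$\int\langle j\Phi,H\,ju\rangle\,dt=\int\langle\Phi,\mu f\rangle\,dt,\qquad\Phi\in C_c^\infty(M).\tag{2.1}$$

On a time interval of fixed length about $n$ we can write $H=D^*G(t,x)D$, where
$$D(v,p)=\big(v,\ p/\alpha(n),\ \nabla_\Sigma(n)v\big).$$
The matrices $G,\dot G,\ddot G$ are bounded and the last diagonal block of $G$ is positive definite, uniformly in $t,x,n$. In particular $H$ and $\dot H$ are bounded and Lipschitz on such intervals, uniformly in $n$.

The energy of $w=(v,p)$ is
$$e_t[w]=\ell_t[w]-2\operatorname{Re}\ell_t((0,p),w)=\ell_t[(v,0)]-\ell_t[(0,p)].$$
Since $Y$ is large, $e_t[w]\asymp\|w\|^2$.

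Up to errors $O(\|v\|_{\mathcal K}\|jv\|)$, the quantities $e_t[jv]$, $\dot\ell_t[jv]$ and $\operatorname{Re}\ell_t(j(\nu v),jv)$ are the integrals of $\mathfrak e$, $\pi$ and $\nu g^{-1}$ evaluated on $\nabla v$. So (1.1) gives
$$\dot\ell_t[jv]\le b(t)\,e_t[jv]+\operatorname{Re}\ell_t(j(\nu v),jv)+C\|v\|_{\mathcal K}\|jv\|\tag{2.2}$$
for large $t$. For any fixed $T_0\in\mathbb R$, we can make (2.2) hold for all $t\ge T_0$ by taking $b$ to be a large constant on a compact interval.

### 2.2 An elliptic estimate

From now on in this section, $w=ju$. For a cutoff $\zeta$ put $\zeta_n=\zeta(\cdot-n)$.

**Lemma 1.** *Let $\zeta\in C_c^\infty(-L,L)$, and let $N$ be the $L^2$ norm of $(u,f)$ on $\{|t-n|<L+1\}$. Then $\|\zeta_nw\|_{H^{-1}(\mathbb R;E_n)}\lesssim N$, uniformly in $n$.*

*Proof.* Translate so that $n=0$, and freeze all norms and $\nabla_\Sigma$ at that time. We may assume $N>0$. Extend $G$ from $[-L-1,L+1]$ so that it is constant in $t$ on each side.

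Choose cutoffs $0\le\zeta^k\le1$ supported in $(-L-1,L+1)$, with $\zeta^0=1$ on $[-L,L]$, $\zeta^{k+1}=1$ near $\operatorname{supp}\zeta^k$, and $\|\zeta^k\|_{C^i}\lesssim2^{ik}$ for $i\le2$. Take $\rho\in C_c^\infty(\Sigma)$ with $0\le\rho\le1$ and $|d\rho|\le1$. For a large constant $\lambda$ put
$$\Lambda=\lambda+\partial_t,\qquad v_k=\Lambda^{-1}(\zeta^ku),\qquad X_k=\|\rho\nabla_\Sigma v_k\|_{L^2}.$$
Then $\|v_k\|_{L^2}+\|\dot v_k\|_{L^2}\lesssim N$.

Since $\partial_t$ is timelike, $K$ is elliptic near $\{\tau=0\}$, so $u$ is microlocally $H^2$ there. Elsewhere, $\langle\tau\rangle^{-1}|\xi|$ is locally bounded. Hence $\rho\nabla_\Sigma u\in H^{-1}_{\rm loc}(\mathbb R;L^2)$, and $X_k\le C(u,\rho)2^k$.

By density we may test (2.1) with $\zeta^k\Psi$, where $\Psi=(\Lambda^*)^{-1}\rho^2v_k$. With spacetime pairings, this gives
$$\langle j\Psi,Hj(\zeta^ku)\rangle=\langle\zeta^k\Psi,\mu f\rangle+\langle j\Psi,H(0,\dot\zeta^ku)\rangle-\langle(0,\dot\zeta^k\Psi),H\Lambda jv_{k+1}\rangle .$$
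Since $\Lambda^{-1}G\Lambda=G-\Lambda^{-1}\dot G$, the left side equals
$$\langle Dj(\rho^2v_k),(G-\Lambda^{-1}\dot G)Djv_k\rangle.$$
Its real part is at least $(c-C/\lambda)X_k^2-C_\lambda N(N+X_k)$. Fix $\lambda$ so that $C/\lambda\le c/2$.

The three terms on the right are $O(N^2)$, $O(2^kN(N+X_k))$ and $O(4^kN(N+X_{k+1}))$. For the last one, move $\Lambda$ to the left and one factor $\rho$ to the right. Therefore
$$X_k^2\lesssim4^kN(N+X_{k+1}).$$
The numbers $x_k=\log(1+X_k/N)$ thus satisfy $x_k\le C(k+1)+\frac12x_{k+1}$, and $2^{-k}x_k\to0$. Iteration gives $x_0\le C'$, independently of $u$ and $\rho$. Completeness allows $\rho\to1$, which proves the lemma. ∎

Consequently (2.1) holds for all $\Phi\in C_c^\infty(\mathbb R;V)$.

### 2.3 Convolution in time

For $0<h\le1$ write $\kappa_h(s)=h^{-1}\kappa(s/h)$. Fix real functions $k,\varphi\in C_c^\infty(-1,1)$ with $k\ne0$, $\int k=0$, $\varphi$ even and $\int\varphi=1$. Then $\delta=\varphi+\eta''$, where $\eta$ is supported in $[-1,1]$ and $|\hat\eta(\tau)|\lesssim\langle\tau\rangle^{-2}$. Put
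$$v_h=k_h*u,\qquad w_h=k_h*w=jv_h .$$

Let $S_h(t)^2$ be the sum, over $\kappa\in\{k,k',sk,\varphi,s\varphi,\eta\}$, of $\|\kappa_h*w(t)\|^2$ and of its average over $(t-h,t+h)$. Set
$$\tilde S_h^2=S_h^2+h^{-2}\big(\|k_h*u\|_{\mathcal K}^2+\|(k')_h*u\|_{\mathcal K}^2+\|k_h*(\mu f)\|_{\mathcal K'}^2\big).$$
All six kernels satisfy $\int_0^1|\hat\kappa(h\tau)|^2h\,dh\lesssim\langle\tau\rangle^{-2}$. The kernels $k$ and $k'$ also satisfy $\int_0^1|\hat\kappa(h\tau)|^2dh/h\lesssim1$. Apply Plancherel's theorem and Lemma 1 on unit intervals, and sum. This gives
$$\int_T^\infty\|w_1\|^2dt+\int_0^1\!\!\int_T^\infty h\tilde S_h^2\,dt\,dh\lesssim\mathcal N(T):=\int_{\{t>T-10\}}(|u|^2+|f|^2).\tag{2.3}$$

For $\kappa\in\{k,\varphi\}$ we have the commutator expansion
$$\kappa_h*(Hw)=H\,\kappa_h*w-h\dot H\,(s\kappa)_h*w+O(h^2S_h)\qquad\text{in }E'.\tag{2.4}$$
Indeed, the remainder is $\int r(s)w(t-s)\,ds$, where
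$$r(s)=\kappa_h(s)\big(H(t-s)-H(t)+s\dot H(t)\big).$$
This kernel is supported in $|s|<h$, it is $O(h)$, and $r'$ has Lipschitz constant $O(h^{-1})$. Insert $w=\varphi_h*w+h^2\partial_t^2(\eta_h*w)$ and integrate by parts twice in the second term. This proves (2.4).

Finally, (2.1) implies
$$\int\langle j\Phi,\kappa_h*(Hw)\rangle\,dt=\int\langle\Phi,\kappa_h*(\mu f)\rangle\,dt\tag{2.5}$$
for every $\Phi\in L^2(\mathbb R;V)\cap H^1(\mathbb R;\mathcal P)$ with compact support in time.

**Lemma 2.** *Let $\chi(t)$ be real, Lipschitz and compactly supported. Put $\mathcal E=\int(|\chi|+|\dot\chi|)\,h\tilde S_h^2\,dt$. Then*
$$\int\chi\operatorname{Re}\ell_t(j(\nu v_h),w_h)\,dt=O(\mathcal E),\tag{2.6}$$
$$\int\Big(\dot\chi\,e_t[w_h]+\chi\,\partial_h\big(h\,\dot\ell_t[w_h]\big)\Big)dt=O(\mathcal E).\tag{2.7}$$

*Proof.* For (2.6), take $\kappa=k$ and $\Phi=\chi\nu v_h$ in (2.5). Then use
$$k_h*(Hw)=Hw_h+O(hS_h),\qquad\|v_h\|_{\mathcal K}+\|k_h*(\mu f)\|_{\mathcal K'}\lesssim h\tilde S_h.$$

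For (2.7), take $\Phi=\chi\dot v_h$, so that $j\Phi=\chi\dot w_h+\dot\chi(0,\dot v_h)$, and take twice the real part. We have $\|\dot v_h\|_{\mathcal K}\lesssim\tilde S_h$ and $\|\dot w_h\|\lesssim h^{-1}S_h$. Hence the right side of (2.5) and the remainder in (2.4) both contribute $O(\mathcal E)$.

The first term of (2.4) contributes
$$\int\Big(\chi\big(\tfrac d{dt}\ell_t[w_h]-\dot\ell_t[w_h]\big)+2\dot\chi\operatorname{Re}\ell_t((0,\dot v_h),w_h)\Big)dt=-\int\big(\dot\chi\,e_t[w_h]+\chi\,\dot\ell_t[w_h]\big)dt .$$

For the second term put $\tilde w_h=h(sk)_h*w=O(hS_h)$. Since $\partial_s(s\,k_h(s))=-h\partial_hk_h(s)$, we have $\partial_t\tilde w_h=-h\partial_hw_h$. Modulo $O(\mathcal E)$, an integration by parts shows that this term contributes
$$-2\operatorname{Re}\int\chi\,\dot\ell_t(\dot w_h,\tilde w_h)\,dt\equiv2\operatorname{Re}\int\chi\,\dot\ell_t(w_h,\partial_t\tilde w_h)\,dt=-\int\chi\,h\,\partial_h\dot\ell_t[w_h]\,dt .$$
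Adding the two contributions gives (2.7). ∎

### 2.4 Gaining half a derivative

**Proposition 3.** *We have $w\in H^{-1/2}_{\rm loc}(\mathbb R;E)$. For each $\zeta\in C_c^\infty(\mathbb R)$,*
$$\|\zeta_nw\|_{H^{-1/2}(\mathbb R;E_n)}\to0\qquad\text{as }n\to\pm\infty.$$

*Proof.* Fix $T_0\in\mathbb R$ and $L\ge1$. For $T\ge T_0$ put $I(t)=\int_T^tb$. Let $0<\varepsilon\le1\le R$.

Define $\theta(t)$ as follows. It vanishes for $t\le T$ and increases linearly to 1 on $[T,T+L]$. It then decreases with $\dot\theta=-\varepsilon e^{-I}$ until it reaches 0, where it stays. By (1.2), $\theta$ has compact support.

Let $\Omega$ be smooth and nondecreasing, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Evaluate $\Omega$ and $\Omega'$ at $I(t)+\log(Rh)$, and put
$$\chi=\theta\,\Omega,\qquad\psi=\theta\,\Omega'\ge0 .$$
Then $h\partial_h\chi=\psi$ and $\dot\chi=\dot\theta\,\Omega+b\psi$. Both functions vanish for small $h$. They are bounded and Lipschitz in $t$, uniformly in $T,\varepsilon,R,h$.

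Integrate (2.7) over $0<h<1$ and integrate by parts in $h$. By (2.3), the error and the boundary term at $h=1$ are $O(\mathcal N(T))$. Thus
$$\iint\Big(\dot\theta\,\Omega\,e_t[w_h]+\psi\big(b\,e_t[w_h]-\dot\ell_t[w_h]\big)\Big)dt\,dh=O(\mathcal N(T)).$$
By (2.2), (2.6) and (2.3), the integral of the term containing $\psi$ is at least $-C\mathcal N(T)$. Moreover $e^{-I}\le Rh$ wherever $\Omega\neq0$. Therefore
$$\int_0^1\!\!\int_T^{T+L}\Omega\,\|w_h\|^2dt\,dh\lesssim\mathcal N(T)+\varepsilon R\int_0^1\!\!\int_T^\infty h\|w_h\|^2dt\,dh\lesssim(1+\varepsilon R)\,\mathcal N(T).$$
Take $\varepsilon=1/R$ and let $R\to\infty$. Monotone convergence gives
$$\int_0^1\!\!\int_T^{T+L}\|w_h\|^2dt\,dh\lesssim\mathcal N(T),\qquad T\ge T_0.\tag{2.8}$$

For $|\tau|\ge1$ we have $\int_0^1|\hat k(h\tau)|^2dh\gtrsim|\tau|^{-1}$. Hence
$$\|\zeta_nw\|_{H^{-1/2}}^2\lesssim\int_0^1\|k_h*(\zeta_nw)\|_{L^2}^2\,dh+\|\zeta_nw\|^2_{H^{-1}}.$$
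The proof of (2.4) also gives $k_h*(\zeta_nw)=\zeta_nw_h+O(hS_h)$. So (2.8), (2.3) and Lemma 1 bound the right side by $C\mathcal N(n-C)$, uniformly for $n$ bounded below. This is finite, and it tends to 0 as $n\to+\infty$. Reversing time gives the case $n\to-\infty$. ∎

### 2.5 Green's formula

The second component of $w$ is $\dot u$. So Proposition 3 also gives $u\in H^{1/2}_{\rm loc}(\mathbb R;\mathcal P)$, with local norms tending to zero at infinity.

Let $\theta$ now be a smooth real cutoff, equal to 1 on $[-n,n]$ and supported in $[-n-1,n+1]$, with derivatives bounded uniformly in $n$. In (2.5) take $\kappa=\varphi$ and $\Phi=\theta\,\varphi_h*u$, and take imaginary parts. Since $\ell_t$ is Hermitian, (2.4) gives
$$\operatorname{Im}\int\theta\langle\varphi_h*u,\varphi_h*(\mu f)\rangle dt=\operatorname{Im}\int\dot\theta\,\ell_t\big((0,\varphi_h*u),\varphi_h*w\big)dt+O\Big(h\int_{-n-1}^{n+1}S_h^2\,dt\Big).$$
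The last term tends to zero as $h\to0$. This follows by dominated convergence from $w\in H^{-1/2}_{\rm loc}$, because $h\langle\tau\rangle|\hat\kappa(h\tau)|^2$ is bounded and tends to zero pointwise.

Lipschitz multipliers preserve $H^{1/2}$. With a fixed cutoff $\zeta$ equal to 1 on $[-3,3]$, we obtain
$$|\operatorname{Im}\langle u,\theta f\rangle|\lesssim\sum_\pm\|\zeta_{\pm n}u\|_{H^{1/2}(\mathcal P_{\pm n})}\|\zeta_{\pm n}w\|_{H^{-1/2}(E_{\pm n})}\longrightarrow0\qquad(n\to\infty).$$
Thus $\operatorname{Im}\langle u,f\rangle=0$, and $K$ is essentially self-adjoint.

### 2.6 Sharpness

On $\mathbb R\times\mathbb T^d$ take $g=-dt^2+a(t)^2dx^2$, where $a>0$ is smooth and $a=\exp(-\int_0^{|t|}b)$ for $|t|\ge1$. Conditions (H1) and (H2) hold, and (1.1) holds by Example 2.

On functions $a^{-d/2}\psi(t)e^{ix_1}$, the operator $-\Box$ acts as $\partial_t^2+a^{-2}$ plus a bounded real potential, in $L^2(dt)$. The two functions $a^{1/2}\exp(\pm i\int_0^ta^{-1})$ solve
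$$\ddot\psi+a^{-2}\psi=\big(a^{-1/2}\partial_t^2a^{1/2}\big)\psi ,$$
and the coefficient on the right is bounded. If (1.2) fails, both solutions are square integrable. By Weyl's limit circle criterion, the operator is not essentially self-adjoint. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

Essential self-adjointness follows from Theorem A and Example 1. We now restore the original potential $Y$. By (S1), $\mathcal P=\mathcal K$ and the norms at all times are uniformly equivalent.

### 3.1 Hamiltonian formulation

Use $\mu_0$ to identify $V\subset\mathcal K\subset V'$, and put $m=\mu_t/\mu_0$. Write
$$\ell_t[(v,p)]=\langle v,a_2v\rangle-2\operatorname{Re}\langle p,a_1v\rangle-\langle p,a_0p\rangle .$$
Here $a_0$ is uniformly positive on $\mathcal K$, $a_1:V\to\mathcal K$, and $a_2:V\to V'$.

The Cauchy data are $y=(u,\varpi)$, with $\varpi=a_0\dot u+a_1u$. We use the spaces
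$$E=V\oplus\mathcal K,\qquad E^-=\mathcal K\oplus V',\qquad W=[E^-,E]_{1/2}.$$
The charge $q(y,y')=i(\langle u,\varpi'\rangle-\langle\varpi,u'\rangle)$ is Hermitian and puts $E$ and $E^-$ in duality. Define the Hamiltonian
$$\mathfrak h_t[y]=\langle u,a_2u\rangle+\langle\varpi-a_1u,a_0^{-1}(\varpi-a_1u)\rangle ,$$
and define $B(t):E\to E^-$ by $q(y',By)=\mathfrak h_t(y',y)$. Put $Zy=(0,-imu)$, which is bounded from $E^-$ to $E$. Then $(K-z)u=f$ becomes
$$\dot y=-i(B-zZ)y+F,\qquad F=(0,mf),\tag{3.1}$$
and solutions satisfy
$$\frac d{dt}q[y]=-2\operatorname{Im}z\,\langle u,mu\rangle+2\operatorname{Re}q(y,F).\tag{3.2}$$

By (H1) and (H2), $\langle v,a_2v\rangle\ge c\|v\|_V^2-C\|v\|^2_{\mathcal K}$. Together with (S2), this lets us choose $0\le\lambda\in C_c^\infty(\mathbb R)$ such that
$$\tilde{\mathfrak h}_t[y]=\mathfrak h_t[y]+\lambda(t)\langle u,mu\rangle\asymp\|y\|_E^2\qquad\text{for all }t\in[-\infty,\infty].$$
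Put $\tilde B=B+\lambda Z$ and $\tilde c=c_1+\lambda+|\dot\lambda|\in L^1\cap L^\infty$. Then $|\partial_t\tilde{\mathfrak h}_t[y]|\lesssim\tilde c(t)\|y\|_E^2$.

The operator $\tilde B^{-1}$ is bounded, injective and self-adjoint on $(E,\tilde{\mathfrak h}_t)$, because $\tilde{\mathfrak h}_t(y',\tilde B^{-1}y)=q(y',y)$. We have
$$\|y\|_{E^-}^2\asymp\tilde{\mathfrak h}_t[\tilde B^{-1}y],\qquad\|y\|_W^2\asymp\tilde{\mathfrak h}_t\big[|\tilde B|^{-1/2}y\big],$$
the second by interpolation. Let $P_\pm(t)=1_{(0,\infty)}(\pm\tilde B(t))$ and $n_\pm^2=\pm q[P_\pm(t)y]$, with $n_\pm\ge0$. The two projections are $q$-orthogonal, and
$$q[y]=n_+^2-n_-^2,\qquad\|y\|_W^2\asymp n_+^2+n_-^2.\tag{3.3}$$
By definition, $P_\pm^{\rm out}=P_\pm(+\infty)$ and $P_\pm^{\rm in}=P_\pm(-\infty)$.

We use Kato's theorem [P, Ch. 5, Thm. 4.8]: a stable family of generators with a constant domain, strongly $C^1$ on that domain, generates an evolution that preserves the domain and is strongly continuous on it. It applies to $\pm i\tilde B(t)$ on $E^-$, with domain $E$. Indeed, $\tilde B(t)$ is self-adjoint for the above norm on $E^-$, and the logarithm of that norm varies at rate $O(\tilde c)$.

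The resulting evolution is uniformly bounded on $E^-$. It preserves $q$, so it is uniformly bounded on $E$ by duality and on $W$ by interpolation. Treating $(\lambda+z)Z$ as a bounded perturbation, we find that the evolution of (3.1) satisfies
$$\|U_z(t,s)\|\le Ce^{C|z||t-s|}\qquad\text{on }E,\ W,\ E^-.\tag{3.4}$$
Below, solutions are understood in the sense of Duhamel's formula.

### 3.2 Frequency splitting for complex $z$

The following construction adapts the bisectorial projections used in the static case in [DS18].

**Lemma 4.** *For small $|z|$ there are operators $P_\pm(t,z)$, uniformly bounded on $E$, $W$ and $E^-$, that sum to 1, commute with $\tilde B(t)-zZ(t)$, and satisfy*
$$\|P_\pm(t,z)-P_\pm(t)\|_{W\to W}\lesssim|z|,\qquad\|P_\pm(t,z)-P_\pm(s,z)\|_{W\to W}\lesssim\Big|\int_s^t\tilde c\,\Big|$$
*for $s,t\in[-\infty,\infty]$.*

*Proof.* For real $\sigma$ put $R_{t,z}(\sigma)=(\tilde B-zZ-i\sigma)^{-1}=(1-zR_{t,0}Z)^{-1}R_{t,0}$. Define
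$$P_\pm(t,z)=\frac12\pm\frac1{2\pi}\lim_{r\to\infty}\int_{-r}^rR_{t,z}(\sigma)\,d\sigma .$$
For $z=0$ the strong limit exists by the spectral theorem and gives $P_\pm(t)$. On all three spaces, $R_{t,z}-R_{t,0}=O(|z|\langle\sigma\rangle^{-2})$. This proves everything except the last estimate.

The spectral theorem also gives
$$\int\|R_{t,z}(\sigma)y\|_E^2\,d\sigma\lesssim\int\|R_{t,0}(\sigma)y\|_E^2\,d\sigma\lesssim\|y\|_W^2 .$$
The $q$-adjoint of $R_{t,z}(\sigma)$ is $R_{t,\bar z}(-\sigma)$. So the resolvent identity yields
$$\big|q\big(y',(R_{t,z}-R_{s,z})(\sigma)y\big)\big|\lesssim\Big|\int_s^t\tilde c\,\Big|\ \|R_{t,\bar z}(-\sigma)y'\|_E\,\|R_{s,z}(\sigma)y\|_E .$$
Integrate in $\sigma$ and apply Cauchy–Schwarz and (3.3). ∎

### 3.3 A uniform estimate

For a solution $y$, let $n_\pm(t)$ be the quantities in (3.3) for $y(t)$. Put $\delta(T)=\int_{|t|>T}\tilde c$.

**Proposition 5.** *There are $T_0,z_0>0$ with the following property. If $L\ge T_0$, $|z|\le z_0$ and $\operatorname{Im}z\ge0$, then every $W$-valued solution of (3.1) on $[-L,L]$, with any $F\in L^1(W)$, satisfies*
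$$\mathcal M:=\sup_{|t|\le L}\|y(t)\|_W\lesssim\mathcal D:=\|F\|_{L^1(W)}+n_+(-L)+n_-(L),$$
*uniformly in $L$ and $z$.*

*Proof.* By density we may assume that the data lie in $E$ and $F\in C(E)$. Then $y\in C(E)\cap C^1(E^-)$. By Lemma 4, the functions $y_\pm=P_\pm(t,z)y$ are bounded in $E$ and Lipschitz in $E^-$. Almost everywhere,
$$\dot y_\pm=-i(\tilde B-zZ)y_\pm+r_\pm,\qquad\|r_\pm\|_W\lesssim\tilde c\,\mathcal M+\|F\|_W .$$
As in (3.2), it follows that $\frac d{dt}q[y_\pm]\le C\mathcal M(\tilde c\,\mathcal M+\|F\|_W)$. Also $q[y_\pm]=\pm n_\pm^2+O(|z|\mathcal M^2)$. Hence, for $s\le t$,
$$\max\big\{n_+(t)^2-n_+(s)^2,\ n_-(s)^2-n_-(t)^2\big\}\le C\Big(|z|+\int_s^t\tilde c\Big)\mathcal M^2+C\mathcal M\int_s^t\|F\|_W.\tag{3.5}$$
In particular, for $T\le t\le L$,
$$n_-(t)^2+n_+(-t)^2\lesssim(|z|+\delta(T))\mathcal M^2+\mathcal M\mathcal D .$$

Integrating (3.2) from each endpoint gives
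$$-n_-(L)^2-C\mathcal M\mathcal D\le q[y(t)]\le n_+(-L)^2+C\mathcal M\mathcal D .$$
Thus $|q[y(t)]|\lesssim\mathcal M\mathcal D$. By (3.3), for $T\le|t|\le L$,
$$\|y(t)\|_W^2\lesssim(|z|+\delta(T))\mathcal M^2+\mathcal M\mathcal D .$$
If $|z|T\le1$, then (3.4) gives $\|y(t)\|_W\lesssim\|y(T)\|_W+\mathcal D$ for $|t|\le T$. Altogether,
$$\mathcal M^2\le C(|z|+\delta(T))\mathcal M^2+C\mathcal M\mathcal D+C\mathcal D^2 ,$$
with $C$ independent of $T$. Choose $T=T_0$ large, then $z_0$ small, and absorb the first term. ∎

### 3.4 Existence and convergence

Consider the map that sends a homogeneous solution on $[-L,L]$ to
$$\big(P_+(-L)y(-L),\ P_-(L)y(L)\big)\in\operatorname{Ran}P_+(-L)\oplus\operatorname{Ran}P_-(L).$$
As a function of $y(0)\in W$, it is uniformly bounded below by Proposition 5, and it is norm continuous in $z$.

It is onto for $z=0$, by the Krein space argument of [DS22]. Indeed, the operator $P_-(L)U_0(L,-L)$ on $\operatorname{Ran}P_-(-L)$ has closed range. If $y'\in\operatorname{Ran}P_-(L)$ is $q$-orthogonal to this range, then $U_0(-L,L)y'\in\operatorname{Ran}P_+(-L)$. Then $q[y']\ge0$, so $y'=0$. By the method of continuity, the map is onto for all $z$ in the half disc of Proposition 5.

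Thus for $f\in L^1(\mathbb R;\mathcal K)$ we can solve (3.1) on $[-L,L]$ with $n_+(-L)=n_-(L)=0$. Let $L\to\infty$ along a sequence for which the data at $t=0$ converge weakly. By Proposition 5, (3.2), (3.5) and lower semicontinuity, the limit $y^z=(u^z,\varpi^z)$ satisfies
$$\sup_t\|y^z(t)\|_W^2+\operatorname{Im}z\int\|u^z\|_{\mathcal K}^2\,dt\lesssim\|F\|_{L^1}^2,\tag{3.6}$$
$$n_+(-T)^2+n_-(T)^2\lesssim(|z|+\delta(T))\|F\|_{L^1}^2+\|F\|_{L^1}\|F\|_{L^1(|t|>T)}.\tag{3.7}$$
For real $z$ the integral term in (3.6) is omitted.

By Lemma 4, $P_\pm(t)$ converges in norm as $t\to\pm\infty$. So for $z=0$, (3.7) gives the boundary conditions (1.3). Proposition 5 with $L\to\infty$ shows that the solution satisfying (1.3) is unique. Hence $u^0=G^Ff$.

Now suppose that $\|\langle t\rangle^sf\|_{L^2(M)}\le1$. Then $\|F\|_{L^1}\lesssim1$ and $\|F\|_{L^1(|t|>T)}\lesssim T^{1/2-s}$. For $\operatorname{Im}z>0$, (3.6) shows that $u^z$ is an $L^2$ solution of $(K-z)u^z=f$. Since $K^*=\overline K$ by Theorem A,
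$$u^z=(\overline K-z)^{-1}f .$$

The difference $y^z-y^0$ solves the equation with spectral parameter 0 and source $izZy^z$. Apply Proposition 5 and (3.7) on $[-T,T]$, and use (3.6) outside this interval. For $T\ge T_0$ we obtain
$$\|\langle t\rangle^{-s}(u^z-u^0)\|_{L^2(M)}\lesssim|z|T+\big(|z|+\delta(T)+T^{1/2-s}\big)^{1/2}+T^{1/2-s},$$
uniformly in $f$. Let $z\to0$ and then $T\to\infty$. This proves Theorem B. ∎

## 4. Proof of Theorem C

Let $\mathcal W(X)$ denote the smooth functions $\mathbb R\to X$ whose derivatives of all orders $\ge0$ are integrable. The hypothesis gives $\dot B\in\mathcal W(\mathcal L(E,E^-))$.

**Lemma 6.** *Let $\mathcal A=-iB+N$ with $N\in\mathcal W(\mathcal L(E^-))$, and let $F\in\mathcal W(E^-)$. The unique solution of $\dot y=\mathcal Ay+F$ that tends to 0 in $E^-$ as $t\to+\infty$ has all its derivatives bounded in $E^-$. The bounds depend continuously on $F$.*

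*Proof.* The evolution is uniformly bounded on $E^-$, which gives existence, uniqueness and the bound on $y$ itself.

For a large constant $\kappa$, the operator $\Gamma=\mathcal A-\kappa:E\to E^-$ has a uniformly bounded inverse. By approximation with $E$-valued solutions, every solution of $\dot y=\mathcal Ay+F_0$ with $F_0\in C(E^-)$ satisfies
$$\partial_t(\Gamma^{-1}y)=y+(\kappa-\Gamma^{-1}\dot\Gamma)\Gamma^{-1}y+\Gamma^{-1}F_0.\tag{4.1}$$
Let $y_1$ be the decaying solution of
$$\dot y_1=(\mathcal A+\dot\Gamma\Gamma^{-1})y_1+\dot F-\kappa F-\dot\Gamma\Gamma^{-1}F .$$
This equation is of the same type as the original one. By (4.1), the function $y=\Gamma^{-1}(y_1-F)$ satisfies $\dot y=y_1+\kappa y=\mathcal Ay+F$, and it decays. The formula $\dot y=y_1+\kappa y$ now proves the lemma by induction on the number of derivatives. ∎

**Lemma 7.** *Let $y=(u,\varpi)$ be a $W$-valued solution of $\dot y=-iBy$ with $P_-^{\rm out}y(t)\to0$ as $t\to+\infty$. Then for every $\chi\in C_c^\infty(\mathbb R)$ and every $k$,*
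$$\|\widehat{\chi u}(\tau)\|_{\mathcal K}\le C_{k,\chi}\,\tau^{-k}\|y(0)\|_W\qquad(\tau\ge1).$$

*Proof.* Let $\Theta=\theta(-i\partial_t)$, where $\theta$ is smooth, vanishes on $(-\infty,1]$ and equals 1 on $[2,\infty)$. Take $N=0$ and $F_0=0$ in (4.1). It shows that $y=y^0+\partial_ty^1$, with $y^0,y^1$ bounded in $E$ by $C\|y(0)\|_W$. We have
$$(\partial_t+iB)\Theta y=i[B,\Theta]y=:F .$$
The commutator has kernel
$$(t-s)\check\theta(t-s)\int_0^1\dot B\big(s+r(t-s)\big)dr ,$$
and $t\check\theta(t)$ is a Schwartz function. Hence $F\in\mathcal W(E^-)$, with seminorms $O(\|y(0)\|_W)$. Let $y^\sharp$ be the decaying solution with source $F$ given by Lemma 6. We claim that $\Theta y=y^\sharp$.

By Duhamel's formula, $U_0(T+s,T)-e^{-isB(+\infty)}\to0$ in $\mathcal L(E,E^-)$ as $T\to\infty$, locally uniformly in $s$. By interpolation the same holds in $\mathcal L(W,E^-)$. Therefore the uniformly bounded functions
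$$s\mapsto y(T+s)-e^{-isB(+\infty)}P_+^{\rm out}y(T)$$
tend to zero in $E^-$, locally uniformly. The operator $\Theta$ annihilates the second term, is bounded on $L^2$, and has a kernel that decays rapidly away from 0. So the difference $d=\Theta y-y^\sharp$ tends to zero in $L^2([T,T+1];E^-)$.

This difference is an $E$-valued distribution solving $\dot d=-iBd$. Hence $\tilde d=\Gamma^{-1}d\in L^2_{\rm loc}(E)$ solves
$$\partial_t\tilde d=-iB\tilde d-\Gamma^{-1}\dot\Gamma\tilde d .$$
Since $\Gamma^{-1}\dot\Gamma\in L^1(\mathcal L(E))$, Duhamel's formula and Gronwall's inequality give $\|\tilde d(s)\|_E\lesssim\|\tilde d(t)\|_E$ for almost all $s,t$. Thus $d=0$, as claimed.

It follows that all time derivatives of $\Theta u$ are $O(\|y(0)\|_W)$ in $\mathcal K$. Also, $u$ is bounded and $1-\theta$ is supported in $(-\infty,2]$, so the Fourier transform of $\chi(1-\Theta)u$ decays rapidly as $\tau\to+\infty$. ∎

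*Proof of Theorem C.* Causal curves have bounded $\gamma(0)$-speed with respect to $t$. So $M$ is globally hyperbolic and every slice is a Cauchy surface. By [DH, Thm. 6.5.3] (see also [R]), $K$ has a two-sided Feynman parametrix $\tilde G$. Away from the conormal bundle of the diagonal, its wavefront set consists of points $(x,\xi;x',-\xi')$ such that $(x,\xi)$ and $(x',\xi')$ lie on one null bicharacteristic and $\tau(t-t')<0$.

Let $f\in L^2$ be supported in a fixed compact subset of $\{t<T\}$. For $t>T$, the function $G^Ff$ agrees with a solution as in Lemma 7, with $\|y(0)\|_W\lesssim\|f\|_{L^2}$. Taking for $f$ cut-off plane waves shows that $\operatorname{WF}(G^F)$ contains no point with $t>t'$ and $\tau>0$. The hypotheses and the resolvent are unchanged by the substitution $t\mapsto-t$. Hence $\operatorname{WF}(G^F)$ contains no point with $\tau(t-t')>0$.

Put $\Delta=G^F-\tilde G$, so that $K_x\Delta$ is smooth. Suppose that $\operatorname{WF}(\Delta)$ contains a point with $\xi\neq0$. Then $\xi$ is null, and by propagation of singularities we may move $(x,\xi)$ along its whole bicharacteristic while staying in $\operatorname{WF}(\Delta)$. On this curve $\tau$ never vanishes and $t$ takes every real value. We therefore reach a point with $\tau(t-t')>0$, a contradiction. So $\xi=0$ on $\operatorname{WF}(\Delta)$.

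Transposition replaces $A$ by $-A$ in the resolvent, and hence in $G^F$ by Theorem B. It preserves the hypotheses and the class of Feynman parametrices. The same argument therefore gives $\xi'=0$ on $\operatorname{WF}(\Delta)$. Thus $\Delta$ is smooth. ∎
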